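# A short proof of the efficient PTAS for two-strategy anonymous games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis and Papadimitriou showed that a well-supported ε-Nash equilibrium of a two-strategy anonymous game can be found in time $\mathrm{poly}(n)(1/\varepsilon)^{O(\log^2(1/\varepsilon))}$. We give a short, self-contained proof of this theorem and of the moment-matching theorem behind it. The analysis applies Cauchy's coefficient estimate to one function on two circles. It also lowers the exponent to $O(\log(1/\varepsilon))$.

## 1. Statements and context

The source [DP] does not label a main theorem. I take it to be the approximation scheme (its Theorem 8), together with the moment-matching theorem on which it rests (its Theorem 7). Sections 2–4 prove both. An independent appendix gives short proofs of the source's two lower bounds.

### The theorems

There are $n\ge2$ players, divided into $t$ types, and each chooses action 0 or 1. Player $i$ receives $u_i(a,v)\in[-1,1]$, where $a$ is her action and the vector $v$ counts, by type, the other players choosing 1. The input is the table of payoffs, each a $U$-bit binary number.

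A profile $x\in[0,1]^n$ lists the probabilities of choosing 1. Let $V_i(x)$ be the random count vector seen by player $i$. Her *regret* is
$$R_i(x)=\max_{a,b}\ \mathbb E\big[u_i(b,V_i(x))-u_i(a,V_i(x))\big],$$
where $b\in\{0,1\}$ and $a$ ranges over the actions she plays with positive probability. The profile is an *ε-Nash equilibrium* if all regrets are at most ε. This is the well-supported notion used in [DP].

**Theorem A.** For $0<\varepsilon\le\frac12$, an ε-Nash equilibrium can be computed deterministically in time
$$U\cdot n^{O(t)}\cdot (t/\varepsilon)^{O(t\log(t/\varepsilon))}.$$
For fixed $t$, this is $U\cdot\mathrm{poly}(n)\cdot(1/\varepsilon)^{O(\log(1/\varepsilon))}$.

For a finite list $p$ of probabilities, let $S_p$ be a sum of independent indicators with means $p_i$. Put
$$s_\ell(p)=\sum_i p_i^\ell,\qquad \tau_d=8(d+1)^{1/4}\,2^{-(d+1)/2}.$$

**Theorem B.** Let $p,q$ be lists with entries in $[0,\frac12]$ and $s_1(p)=s_1(q)=\lambda$. Let $d\ge1$ be an integer.

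**(a)** If $s_\ell(p)=s_\ell(q)$ for $1\le\ell\le d$, then $d_{TV}(S_p,S_q)\le\tau_d$.

**(b)** If $s_2(p)=s_2(q)$, then $d_{TV}(S_p,S_q)\le\tau_d+8^d\delta$, where
$$\delta=\frac1{\max(1,\lambda)^{3/2}}\sum_{\ell\ge3}\frac{|s_\ell(p)-s_\ell(q)|}{\ell}.$$

Part (a) is Theorem 7 of [DP], with 8 in place of 20. Part (b) is the version our algorithm uses.

### Previous proofs

The following account is from memory, as I could not search the literature.

* **The original proof** ([DP], with journal versions [DP15a, DP15b]) imports two substantial results. One is Roos's bound for the Krawtchouk expansion [R]. The other is Daskalakis's theorem that, in some approximate equilibrium, either few players mix or all mixing players use the same strategy [D]. That theorem in turn needs multistage rounding and Poisson and translated Poisson approximation theorems.
* **Fourier proofs.** Diakonikolas, Kane and Stewart found covers for sums of indicators of the optimal size $n(1/\varepsilon)^{O(\log(1/\varepsilon))}$ [DKSa]. They [DKSb], and independently Daskalakis, De, Kamath and Tzamos [DDKT], gave schemes for any fixed number of strategies. These proofs use concentration and Fourier decay estimates or central limit theorems, and they set aside some summands or roots for separate treatment.
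* **Smoothing proofs** [GT, CDS] are shorter, but they force every player to randomize. Their guarantee is for the weaker, not well-supported, notion of equilibrium.

### What is new

The contribution is the proof, which has two new ingredients.

1. **One inequality for every variance.** Theorem B(b) does the work of both the limit theorems and the moment-matching theorem. It needs only one more Cauchy estimate than part (a).
2. **Capped counters.** We round each player's contribution to the higher power sums and cap the totals. This removes the structural theorem, and the algorithm has no sparse and dense cases.

Besides Nash's existence theorem, we use only textbook facts: Cauchy's estimate, Parseval's identity, Cauchy–Schwarz, coupling, and $k!\le e\sqrt k\,(k/e)^k$.

Several ideas are borrowed. The expansion in Section 2 is the classical Poisson–Charlier expansion. Its large-circle estimate goes back to Shorgin [S], and the Gaussian integral is a form of the Charlier–Parseval identity of Zacharovas and Hwang [ZH]. The plan of guessing an aggregate, listing permitted strategies and running a dynamic program is from [DP]. Rounded additive moment data appear in [DKSb]. In view of [DKSa, DKSb], I claim no priority for the improved exponent.

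## 2. Proof of Theorem B

If $\lambda=0$, both sums vanish, so assume $\lambda>0$. For an entire function $f(z)=\sum c_mz^m$, write $\|f\|=\sum|c_m|$. Define
$$F_p(w)=\prod_i(1+p_iw)e^{-p_iw},\qquad F_p(w)-F_q(w)=\sum_{k\ge1}h_kw^k,\qquad f_k(z)=(z-1)^ke^{\lambda(z-1)}.$$
Since $\mathbb E z^{S_p}=e^{\lambda(z-1)}F_p(z-1)$, we have $\mathbb Ez^{S_p}-\mathbb Ez^{S_q}=\sum_k h_kf_k(z)$. This series converges locally uniformly, hence coefficientwise. Therefore
$$d_{TV}(S_p,S_q)\le\frac12\sum_{k\ge1}|h_k|\,\|f_k\|.\tag{1}$$

**The size of $f_k$.** We claim that
$$\|f_k\|\le\min\Big\{2^k,\ \sqrt{k!/\lambda^k}\Big\}.\tag{2}$$
The first bound holds because $\|f_0\|=1$ and multiplication by $z-1$ at most doubles the norm.

For the second, polar coordinates give $\frac\lambda\pi\int_{\mathbb C}|z|^{2m}e^{-\lambda|z|^2}dA=m!/\lambda^m$. Write $f_k=\sum c_mz^m$. By Cauchy–Schwarz, and then Parseval on each circle about 0,
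$$\|f_k\|^2\le e^\lambda\sum_m|c_m|^2\frac{m!}{\lambda^m}
=\frac\lambda\pi\int_{\mathbb C}|f_k(z)|^2e^{\lambda-\lambda|z|^2}dA
=\frac\lambda\pi\int_{\mathbb C}|z-1|^{2k}e^{-\lambda|z-1|^2}dA=\frac{k!}{\lambda^k}.$$

**Two facts about $F_p$ and $F_q$.** We have $|1+u|^2=1+2\operatorname{Re}u+|u|^2\le e^{2\operatorname{Re}u+|u|^2}$ and $s_2(p)\le\lambda/2$. Hence
$$|F_p(w)|\le e^{\lambda|w|^2/4}\qquad(w\in\mathbb C).\tag{3}$$
The series for the logarithm gives
$$F_p(w)=\exp\Big(\sum_{\ell\ge2}(-1)^{\ell-1}s_\ell(p)\frac{w^\ell}{\ell}\Big)\qquad(|w|\le1).\tag{4}$$
Both statements also hold for $q$.

**The large circle.** By (3), Cauchy's estimate on $|w|=\sqrt{2k/\lambda}$ gives $|h_k|\le2\big(e\lambda/(2k)\big)^{k/2}$. Combining this with (2) and the bound on $k!$ cancels λ:
$$\tfrac12|h_k|\,\|f_k\|\le\sqrt e\,k^{1/4}2^{-k/2}.$$
For $k=d+1+j$ with $j\ge0$, we have $k^{1/4}\le(d+1)^{1/4}(1+j/8)$. Also $\sum_{j\ge0}(1+j/8)2^{-j/2}<4.5$ and $4.5\sqrt e<8$. Thus
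$$\frac12\sum_{k>d}|h_k|\,\|f_k\|\le\tau_d.\tag{5}$$
Under the hypothesis of (a), formula (4) shows that $h_1=\dots=h_d=0$. So (1) and (5) prove (a).

**The small circle.** Assume the hypothesis of (b). Fix $k\ge1$ and put $r=\min\{1,\sqrt{k/\lambda}\}$. Then $r^2\le k/\max(1,\lambda)$, and (2) gives $\|f_k\|\le(2r)^k$.

Integrating along a segment shows that $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$. So on $|w|=r$, (3) and (4) give
$$|F_p(w)-F_q(w)|\le e^{\lambda r^2/4}\,r^3\sum_{\ell\ge3}\frac{|s_\ell(p)-s_\ell(q)|}\ell\le e^{k/4}k^{3/2}\delta\le4^k\delta.$$
The last step uses $e^{1/4}\le\sqrt2$ and $k\le2^k$. Cauchy's estimate now yields
$$|h_k|\,\|f_k\|\le r^{-k}4^k\delta\,(2r)^k=8^k\delta.$$
The terms with $k\le d$ therefore contribute at most $8^d\delta$ to (1). Together with (5), this proves (b). ∎

## 3. Signatures

We may assume that ε is a power of $\frac12$. Let $d\ge1$ be the least integer with $\tau_d\le\varepsilon/(48t)$, so that $d=O(\log(t/\varepsilon))$. Set
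$$K=2^{7d},\qquad N=12n/\varepsilon,\qquad G=\{0,\tfrac1N,\tfrac2N,\dots,1\}.$$

A profile $x\in G^n$ determines two lists for each type. The *low list* contains $x_i$ for each player of that type with $x_i\le\frac12$. The *high list* contains $1-x_i$ for each remaining player of that type. All entries lie in $[0,\frac12]$.

The **signature** of $x$ records, for each of these $2t$ lists $p$:

* its length, $s_1(p)$ and $s_2(p)$, exactly;
* the capped counters $\min\big\{K^2,\ \sum_j\lfloor Kp_j^\ell\rfloor\big\}$ for $3\le\ell\le7d$.

Since $s_1$ and $s_2$ are multiples of $1/N$ and $1/N^2$ respectively, signatures range over an explicit set of size
$$M=\Big[(n+1)(nN+1)(nN^2+1)(K^2+1)^{7d-2}\Big]^{2t}\le n^{O(t)}(t/\varepsilon)^{O(t\log(t/\varepsilon))}.$$

**Lemma.** If $x,y\in G^n$ have the same signature and $x_i=y_i$, then $d_{TV}(V_i(x),V_i(y))\le\varepsilon/12$.

*Proof.* Delete player $i$. In both profiles, this removes the same entry from the same list. Let $p,q$ be any pair of corresponding lists after the deletion. They have the same length, the same $s_1=\lambda$ and the same $s_2$. We show that $\delta\le K^{-1/2}$ in Theorem B(b).

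Suppose first that some counter of this list equals $K^2$ in the common signature. Since $a^\ell\le a/4$ for $a\in[0,\frac12]$ and $\ell\ge3$, we get $K^2\le K(\lambda+\frac12)/4$. Hence $\lambda\ge K$. Both $s_\ell(p)$ and $s_\ell(q)$ lie in $[0,2^{1-\ell}\lambda]$, so $\delta\le\lambda^{-1/2}\le K^{-1/2}$.

Otherwise, $\sum_j\lfloor Kp_j^\ell\rfloor=\sum_j\lfloor Kq_j^\ell\rfloor$ for every $\ell\ge3$, because for $\ell>7d$ both sides are zero. The rounding error of an entry $a\in[0,\frac12]$ satisfies
$$0\le a^\ell-\frac{\lfloor Ka^\ell\rfloor}K\le\min\{K^{-1},a^\ell\}\le K^{-1/2}a^{\ell/2}\le K^{-1/2}\,2^{1-\ell/2}\,a.$$
Summing over the entries gives $|s_\ell(p)-s_\ell(q)|\le K^{-1/2}2^{1-\ell/2}\lambda$. Since $\sum_{\ell\ge3}2^{1-\ell/2}/\ell\le(1+\sqrt2)/3<1$, we again have $\delta\le K^{-1/2}$.

Theorem B(b) now gives $d_{TV}(S_p,S_q)\le\tau_d+2^{-d/2}\le2\tau_d$. The number of other players of a given type who choose 1 is distributed as
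$$S_{\rm low}+(\text{length of the high list})-S_{\rm high}.$$
So $V_i(x)$ and $V_i(y)$ are obtained by applying the same function to $2t$ independent sums. Coupling corresponding sums bounds their distance by $4t\tau_d\le\varepsilon/12$. ∎

## 4. Proof of Theorem A

Payoff differences lie in $[-2,2]$. Hence, if every action that player $i$ uses in $x$ is also one she uses in $y$,
$$R_i(x)\le R_i(y)+4\,d_{TV}(V_i(x),V_i(y)).\tag{6}$$
This has two consequences.

**(I)** *If $x,y\in G^n$ have the same signature and $x_i=y_i$, then $|R_i(x)-R_i(y)|\le\varepsilon/3$.* This follows from (6) and the Lemma.

**(II)** *Some $x^*\in G^n$ has all regrets at most $\varepsilon/3$.* Take an exact Nash equilibrium and round each coordinate down to $G$. Pure strategies are unchanged, so no support grows. By coupling, each $V_i$ moves by at most $n/N=\varepsilon/12$ in total variation. Now apply (6).

**A subroutine.** Given a signature σ and sets $A_1,\dots,A_n\subseteq G$, the procedure $\mathrm{Find}(\sigma;A_1,\dots,A_n)$ returns a profile in $A_1\times\dots\times A_n$ with signature σ, if one exists.

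For $j=1,\dots,n$, it extends every stored prefix $(x_1,\dots,x_{j-1})$ by every $x_j\in A_j$, and keeps one prefix for each resulting signature. Discarding the others loses nothing, because prefixes with equal signatures still have equal signatures after the same extension. For the counters, this is the identity
$$\min\{K^2,a+b\}=\min\{K^2,\min\{K^2,a\}+b\}\qquad(b\ge0).$$
One call makes at most $n(N+1)M$ extensions.

**The algorithm.** For each of the $M$ candidate signatures σ:

1. For each player $i$, start with $B_i=\emptyset$. For each $a\in G$, call Find with signature σ, with $A_i=\{a\}$, and with $A_j=G$ for $j\ne i$. Put $a$ in $B_i$ if the call returns a profile $y$ with $R_i(y)\le2\varepsilon/3$.
2. If $\mathrm{Find}(\sigma;B_1,\dots,B_n)$ returns a profile, output it and stop.

**Any output $x$ is an ε-Nash equilibrium.** Fix $i$. Since $x_i\in B_i$, some $y$ with the same signature has $y_i=x_i$ and $R_i(y)\le2\varepsilon/3$. By (I), $R_i(x)\le\varepsilon$.

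**There is an output.** Suppose the algorithm reaches the signature of $x^*$. For each $i$, the call with $a=x_i^*$ returns some $y$, because $x^*$ is a candidate. By (I) and (II), $R_i(y)\le2\varepsilon/3$. Thus $x^*\in B_1\times\dots\times B_n$, and step 2 succeeds.

**Running time.** There are $O(nNM)$ calls to Find and regret evaluations. To evaluate a regret exactly, compute the law of $V_i(y)$ by adding one player at a time, and sum it against the payoff table. This law has at most $n^t$ probabilities, all multiples of $N^{-(n-1)}$. An evaluation therefore costs $U\cdot\mathrm{poly}(n^t,\log N)$ bit operations. The total time is $U\cdot\mathrm{poly}(n^t,N,M)$, which is the claimed bound. ∎

**Remark (the sparse cover).** Take $t=1$ and keep one profile for each attainable signature. The proof of the Lemma also works when no player is deleted, and rounding to $G$ costs at most $\varepsilon/12$. These profiles therefore form an ε-cover of all sums of $n$ independent indicators. Its size and construction time are $\mathrm{poly}(n)(1/\varepsilon)^{O(\log(1/\varepsilon))}$. This gives the byproduct stated in the abstract of [DP]. I do not reprove the finer dependence on $n$ or the normal form in its Theorem 9.

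## Appendix. The two oblivious lower bounds

An oblivious algorithm samples a candidate from a distribution that depends only on ε and the size of the game. By averaging, it suffices to give a random game on which every fixed candidate is unlikely to succeed.

### Bimatrix games (Theorem 4 of [DP])

**Claim.** For fixed $\varepsilon<\frac14$, every oblivious algorithm has success probability at most $n^{-(1/(1+4\varepsilon)-o(1))\log_2n}$ on some $n\times n$ game.

The source has the constant $0.8-34\varepsilon$ in the exponent. We use its games, which it bases on a construction of Althöfer, but count supports instead of packing $\ell_1$ balls.

*Proof.* Let $m$ be the largest even integer with $2^m\le n$, and let $S$ be a uniformly random set of $m$ rows. Label the columns by the $m/2$-subsets of $S$, using each at least once. A row outside $S$ gives payoffs $(-1,1)$. A row in $S$ gives $(0,1)$ if it belongs to the column's label, and $(1,0)$ otherwise.

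Let $(x,y)$ be an ε-Nash equilibrium, and let $T$ be the support of $x$. Then $T\subseteq S$, since rows outside $S$ are worse by at least 1. The uniform strategy on $S$ earns $\frac12$, so the row player gets at least $\frac12-\varepsilon$. The column player thus gets at most $\frac12+\varepsilon$, and no column earns more than $\frac12+2\varepsilon<1$.

The column labelled by the $m/2$ heaviest rows of $S$ earns at least $\min\{1,m/(2|T|)\}$. Hence $|T|\ge m/(1+4\varepsilon)$. A fixed set of that size lies in $S$ with probability at most $(m/n)^{m/(1+4\varepsilon)}$, which is the claimed bound. ∎

### Anonymous games (Theorem 5 of [DP])

Here a candidate is an unordered tuple of mixed strategies. It succeeds if some assignment of it to the players is an ε-Nash equilibrium.

**Claim.** Let $k=\lfloor1/(4\sqrt\varepsilon)\rfloor\ge2$. Every oblivious algorithm has success probability at most $(k+1)2^{1-k}$ on some game with $n=k+1$ players and two types.

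For fixed $c$ and small ε, this is at most $n^{-c}2^{-\Omega(\varepsilon^{-1/2})}$. The source has $\varepsilon^{-1/3}$ and three types. Our game simplifies its construction, and splitting a type makes it a three-type game.

*Proof.* Choose a multiset $\{p_1,\dots,p_k\}$ from $\{\frac1k,\dots,\frac kk\}$, uniformly among the $\binom{2k-1}k\ge2^{k-1}$ possibilities. Players $1,\dots,k$ form one type and player 0 forms the other. Action 0 pays zero. Writing $a_j$ for the actions, action 1 pays
$$\frac1{3k}\sum_{j\ge1}(a_j-p_j)\ \text{ to player }0,\qquad
\frac1{3k}\Big(\sum_{j\ge1,\,j\ne i}(a_j-p_j)+2k(1-2a_0)\Big)\ \text{ to player }i\ge1.$$

Let $x$ be an ε-Nash equilibrium. Put $\eta=3k\varepsilon<k$, $e_j=x_j-p_j$, $E=\sum_{j\ge1}e_j$ and $C=E+2k(1-2x_0)$. After multiplication by $3k$, the expected advantage of action 1 is $E$ for player 0 and $C-e_i$ for player $i$. The allowed regret becomes η.

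If $E>\eta$, then $x_0=1$. Every other player then has advantage below $-k$ and plays 0, so $E\le0$, a contradiction. Thus $E\le\eta$.

If some $e_i>2\eta$, then $x_i>0$, so $C\ge e_i-\eta>\eta$. A player with $e_j<0$ would have $x_j<1$ and advantage above η, which is impossible. So all $e_j\ge0$ and $E>2\eta$, again a contradiction.

Exchanging the two actions gives the matching lower bound on $e_i$. Hence $|x_i-p_i|\le2\eta<1/(2k)$ for all $i\ge1$. Once the entry of player 0 is chosen, a successful candidate determines the multiset by rounding. Each candidate therefore succeeds for at most $k+1$ of the multisets. ∎
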